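\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\vp}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\csub}[1]{\subset^{\mathrm c}_{#1}}
\newcommand{\wt}{\widetilde}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}

\begin{document}

\title[Close nuclear C$^*$-algebras]{A short proof that close separable nuclear C$^*$-algebras are unitarily conjugate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christensen, Sinclair, Smith, White and Winter proved that a separable nuclear C$^*$-algebra on a separable Hilbert space is unitarily conjugate to every C$^*$-algebra close enough to it. We derive this theorem directly from the completely positive approximation property and Kaplansky's density theorem, without using injective von Neumann algebras or Haagerup's amenability theorem. The admissible distance improves from $10^{-11}$ to $1/2520$, and the same proof applies to one-sided near inclusions.
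\end{abstract}

\maketitle

\section{Introduction}

In \cite{KK}, Kadison and Kastler measured the distance $d(A,B)$ between two operator algebras on a Hilbert space by the Hausdorff distance of their unit balls, and asked whether a small distance forces unitary conjugacy. For separable nuclear C$^*$-algebras this was proved by Christensen, Sinclair, Smith, White and Winter \cite{CSSWW}. The aim of this paper is to give a short and elementary proof of their theorem.

Earlier positive answers include those for injective von Neumann algebras \cite{C77,RT} and for separable AF algebras \cite{C80}. There are also limits to what can be true. Arbitrarily close non-separable nuclear algebras can fail to be isomorphic \cite{CC}, and in the separable nuclear case there may be no conjugating unitary near the identity \cite{J82}. Two recent preprints announce a positive answer for all von Neumann algebras \cite{O1} and a negative one for general separable C$^*$-algebras \cite{O2}. None of these results is used below.

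The first theorem is the isomorphism result. It is \cite[Theorem 4.3]{CSSWW}, where the bounds are $1/420000$ and $28\gamma^{1/2}$.

\begin{introtheorem}\label{A}
Let $A$ and $B$ be C$^*$-algebras on a Hilbert space $H$, with $A$ separable and nuclear and $d(A,B)<\gamma\leq 1/360$. For any finite subsets $X$ and $Y$ of the unit balls of $A$ and $B$, there is a $*$-isomorphism $\theta$ of $A$ onto $B$ such that
\[
\|\theta(x)-x\|\leq 42\gamma,\quad \|\theta^{-1}(y)-y\|\leq 44\gamma,\qquad x\in X,\ y\in Y.
\]
\end{introtheorem}

The second is the main theorem, \cite[Theorem 5.4]{CSSWW}, where the bound is $10^{-11}$.

\begin{introtheorem}\label{B}
Let $A$ and $B$ be C$^*$-algebras on a separable Hilbert space $H$, with $A$ separable and nuclear and $d(A,B)<1/2520$. Then $uAu^*=B$ for some unitary $u\in(A\cup B)''$.
\end{introtheorem}

Approximation of $B$ by $A$ is needed only for surjectivity, so we also get a result for near inclusions (see Definition \ref{near}). With other constants, the embedding below was obtained for $A$ of finite nuclear dimension in \cite[Theorem 6.10]{CSSWW}, and in general by Hirshberg, Kirchberg and White \cite[Theorem 2.3]{HKW}, whose proof builds on the lemmas of \cite{CSSWW}.

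\begin{introtheorem}\label{C}
Let $A\subset_\gamma B$ be a near inclusion of C$^*$-algebras on $H$, with $A$ separable and nuclear and $\gamma\leq 1/360$. For any finite subset $X$ of the unit ball of $A$, there is an injective $*$-homomorphism $\theta:A\to B$ with $\|\theta(x)-x\|\leq42\gamma$ for $x\in X$. If $H$ is separable and $\gamma\leq1/2520$, then $uAu^*\subseteq B$ for some unitary $u\in(A\cup B)''$.
\end{introtheorem}

For comparison, we recall how the proof in \cite{CSSWW} runs. Nuclearity is first transferred to $B$ through the biduals, which gives completely positive maps $A\to B$. These are made approximately multiplicative by averaging a Stinespring projection over Haagerup's approximate diagonal \cite{H83}, and an intertwining argument turns them into an isomorphism. For Theorem \ref{B}, the perturbation theory of injective von Neumann algebras is used to arrange that $A''=B''$. A second and much longer induction, which invokes the isomorphism theorem at every stage, then produces the unitary.

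Our proof rests on a quadratic estimate. The completely positive approximation property gives an isometric column $\xi$ over $A$, and a completely positive map $\rho$ from $A$ to the \emph{scalar} matrices, such that $\rho(x)\xi\approx\xi x$ on a given finite set. If $\eta$ is an isometric column over $B$ at distance $\delta$ from $\xi$, then $\eta^*\rho(x)\eta$ lies in $B$, and multiplying out gives
\[
\eta^*\rho(x)\eta=x+[k,x]+O(\delta^2),\qquad k=-k^*,\quad\|k\|\leq\delta.
\]
Conjugation by $e^k$ therefore reduces the distance to $B$ from $\delta$ to $O(\delta^2)$. By iteration, a unitary near $1$ moves any finite subset of $A$ as close to $B$ as we like. Taking a weak limit of the $k$'s before iterating, we move all of $A$ into $B''$. The same columns serve for averaging, since $\xi^*T\xi$ almost commutes with $x$ for every contraction $T$. A single induction then proves all three theorems. Approximately multiplicative maps never appear, and we do not need to know that $B$ is nuclear.

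Several ideas are taken from earlier work. The plan of Sections \ref{Iso} and \ref{Unitary} comes from \cite{CSSWW}: correct successive approximations by unitaries of $B$, deduce surjectivity from Riesz's lemma, and force strong convergence by averaging Kaplansky approximants inside a common weak closure. That intertwining goes back in turn to \cite[Theorem 6.1]{C80}. Up to constants, Lemma \ref{columns} is due to Dickson \cite{D}, and Proposition \ref{weak} is a case of Christensen's near inclusion theorem \cite[Section 4]{C80}; we prove both directly. Lemma \ref{central} is a form of the familiar description of nuclearity by approximately central vectors (compare \cite{AH}). Iterative correction has been used in perturbation theory since \cite{J77,RT}. What is new here, as far as we know, is Lemma \ref{step} and its use in place of the machinery described above.

Section \ref{Prelim} fixes notation and extends near inclusions to columns. Section \ref{Central} contains the quadratic estimate and its two iterations. The induction and the proof of Theorem \ref{A} are in Section \ref{Iso}, and Theorem \ref{B} is deduced in Section \ref{Unitary}.

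\section{Preliminaries}\label{Prelim}

All algebras act on a Hilbert space $H$, whose identity operator is written $1$. A \emph{column} of height $m$ over $A$ is an $m\times1$ matrix $x=(x_i)$ with entries in $A$. It is an operator $H\to H^m$ with $\|x\|^2=\|\sum_i x_i^*x_i\|$, and it is \emph{isometric} if $x^*x=1$. Elements of $A$ are columns of height one. Operators on $H$ multiply columns entrywise on either side, so that $vxv^*=(vx_iv^*)$, $[k,x]=(kx_i-x_ik)$ and $x^*Ty=\sum_ix_i^*Ty_i$. We write $\dist(x,B)$ for the distance from $x$ to the columns of the same height over $B$.

\begin{definition}\label{near}
Write $A\subset_\gamma B$ if the supremum of $\dist(x,B)$ over all contractions $x\in A$ is less than $\gamma$. Write $A\csub{\gamma}B$ if the supremum over all contractive columns $x$ over $A$ is less than $\gamma$.
\end{definition}

If $d(A,B)<\gamma$, then $A\subset_\gamma B$ and $B\subset_\gamma A$. The next two propositions are standard.

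\begin{proposition}\label{riesz}
{\rm (i)} If $E$ is a closed subspace of $B$ and $B\subset_1E$, then $E=B$.

{\rm (ii)} If $A$ is separable and $B\subset_{1/2}A$, then $B$ is separable.
\end{proposition}

\begin{proof}
Part (i) is Riesz's lemma. In (ii), the unit ball of $B$ is covered by countably many balls of some fixed radius less than $1/2$. From each of these that meets the unit ball of $B$, pick a point of the intersection, and apply (i) to the closed span of the chosen points.
\end{proof}

For a column $s$ with $s^*s$ invertible, put $|s|=(s^*s)^{1/2}$ and $P(s)=s|s|^{-1}$. This is an isometric column over any C$^*$-algebra containing the entries of $s$. If $s$ is an invertible operator, then $P(s)$ is unitary, and $P(vsw)=vP(s)w$ for unitaries $v$ and $w$.

\begin{proposition}\label{polar}
{\rm (i)} If $\xi$ is an isometric column and $\|s-\xi\|<1$, then $P(s)$ is defined and $\|P(s)-\xi\|\leq2\|s-\xi\|$.

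{\rm (ii)} For each $\vp>0$ there is $\mu>0$ such that, for all $s,x\in\mathbb B(H)$ and $\alpha\in H$ with $\|s-1\|\leq1/2$ and $\|x\|,\|\alpha\|\leq1$,
\begin{align*}
\|[s,x]\|,\ \|[s^*,x]\|\leq\mu\ &\Longrightarrow\ \|[P(s),x]\|\leq\vp,\\
\|(s-1)\alpha\|,\ \|(s^*-1)\alpha\|\leq\mu\ &\Longrightarrow\ \|(P(s)-1)\alpha\|\leq\vp.
\end{align*}
\end{proposition}

\begin{proof}
(i) For unit vectors $\alpha$, the number $\||s|\alpha\|=\|s\alpha\|$ is within $\|s-\xi\|$ of $1$. Hence $|s|$ is invertible and $\|P(s)-s\|=\|1-|s|\|\leq\|s-\xi\|$.

(ii) Take a polynomial $p$ with $p(1)=1$ and $|p(t)-t^{-1/2}|\leq\vp/6$ on $[1/4,9/4]$. Then $q=sp(s^*s)$ is within $\vp/4$ of $P(s)$. Telescoping each monomial shows that the two hypotheses give $\|[q,x]\|\leq K\mu$ and $\|(q-1)\alpha\|\leq K\mu$ respectively, where $K>0$ depends only on $p$. Put $\mu=\vp/(2K)$.
\end{proof}

Near inclusions of arbitrary C$^*$-algebras pass to columns \cite{D}. The proof below combines the truncation argument of Haagerup and Musat \cite{HM} with a polar decomposition device known from the similarity problem \cite{Hsim}.

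\begin{lemma}\label{columns}
If $1\in A$ and $A\subset_\gamma B$ with $\gamma\leq1/10$, then $A\csub{3\gamma}B$.
\end{lemma}

\begin{proof}
Fix a height $m$. Let $r_1,\dots,r_m$ be the coordinate functions on $\{\pm1\}^m$, and let $\mathbb E$ denote the average over this set. For $f:\{\pm1\}^m\to\mathbb B(H)$, let $\widehat f$ be the column with entries $\mathbb E(r_if)$. Bessel's inequality, applied to $f(\cdot)\alpha$ for $\alpha\in H$, gives
\begin{equation}\label{bessel}
\|\widehat f\|^2\leq\|\mathbb E(f^*f)\|.
\end{equation}

Let $\beta\leq1$ be the supremum of $\dist(h,B)$ over the contractive columns $h$ of height $m$ with self-adjoint entries in $A$. For such an $h$, put $f=\sum_ir_ih_i$, so that $\widehat f=h$. Using $(y+y^*)^2\leq2(y^*y+yy^*)$ and $\sum_ih_i^2\leq1$, we get
\[
\mathbb E(f^4)=\Big(\sum_ih_i^2\Big)^2+\sum_{i<j}(h_ih_j+h_jh_i)^2\leq1+2\sum_{i\neq j}h_ih_j^2h_i\leq3.
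\]
Let $\lambda=\sqrt3/2$, and define $g=\max(-\lambda,\min(f,\lambda))$ by functional calculus in $A$. Since $|t|-\lambda\leq t^2/(4\lambda)$ for real $t$, we have $(f-g)^2\leq f^4/12$. By \eqref{bessel}, the column $h-\widehat g$ has norm at most $1/2$. Its entries are self-adjoint, so $\dist(h-\widehat g,B)\leq\beta/2$. Each value of $g$ is within $\lambda\gamma$ of an element of $B$, so \eqref{bessel} also gives $\dist(\widehat g,B)\leq\lambda\gamma$. Thus $\beta\leq\beta/2+\lambda\gamma$, that is, $\beta\leq\sqrt3\gamma$.

Now let $x$ be any column of height $m$ over $A$ with $\|x\|<1$. For small $t>0$, the column $h$ with entries $h_i=(x_i^*x_i+t)^{1/2}$ is contractive, and $x=Dh$, where $D$ is the diagonal matrix of the contractions $x_ih_i^{-1}\in A$. Choose a diagonal matrix $D'$ over $B$ with $\|D-D'\|\leq\gamma$. Then
\[
\dist(x,B)\leq\gamma+\dist(D'h,B)\leq\gamma+(1+\gamma)\sqrt3\gamma\leq2.91\gamma.\qedhere
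\]
\end{proof}

\begin{notation}\label{units}
To adjoin units, identify $A$ with $A\oplus0$ on $H\oplus\mathbb C$ and put $\wt A=A+\mathbb C1_{H\oplus\mathbb C}$. This algebra is separable and nuclear when $A$ is. If $a\in A$ and $\|a+\lambda1\|\leq1$, then $\|a\|\leq2$. For $\gamma\leq1/20$, Lemma \ref{columns} therefore gives
\begin{equation}\label{unitise}
A\subset_\gamma B\ \Longrightarrow\ \wt A\subset_{2\gamma}\wt B\ \Longrightarrow\ \wt A\csub{6\gamma}\wt B.
\end{equation}
We have $(\wt A\cup\wt B)''\subseteq(A\cup B)''\oplus\mathbb C$, where $(A\cup B)''$ is computed on $H$. Conjugation by a unitary of this algebra preserves the scalar coordinate, and $A$ and $B$ are the kernels of that coordinate in $\wt A$ and $\wt B$.
\end{notation}

\section{Approximately central columns in nuclear C$^*$-algebras}\label{Central}

In this section $A$ is nuclear, and $A$ and $B$ both contain $1$. Nuclearity is used only through the completely positive approximation property \cite{CE,K}, in its unital form \cite[Section 2.2]{BO}: the identity map of $A$ is a point-norm limit of compositions $\tau\circ\sigma$ of unital completely positive (ucp) maps $\sigma:A\to\mathbb M_n$ and $\tau:\mathbb M_n\to A$.

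\begin{lemma}\label{central}
Given a finite set $F\subseteq A$ and $\nu>0$, there are an isometric column $\xi$ over $A$, of some height $r$, and a ucp map $\rho:A\to\mathbb M_r$ such that
\begin{equation}\label{cen}
\|\rho(x)\xi-\xi x\|\leq\nu,\quad\|\xi^*\rho(x)-x\xi^*\|\leq\nu,\qquad x\in F.
\end{equation}
Consequently,
\begin{equation}\label{avg}
\|[\xi^*T\xi,x]\|\leq2\nu\|T\|,\qquad x\in F,\ T\in\mathbb B(H).
\end{equation}
\end{lemma}

\begin{proof}
Take $\psi=\tau\circ\sigma$ as above, and write the positive matrix $(\tau(e_{ij}))\in\mathbb M_n(A)$ as $g^*g$. Let $\xi$ be the column formed by the $n^2$ entries $g_{lj}$. Then
\[
\xi^*(1_n\otimes y)\xi=\sum_{l,i,j}g_{li}^*y_{ij}g_{lj}=\tau(y),\qquad y\in\mathbb M_n.
\]
So $\xi$ is isometric, and $\rho(x)=1_n\otimes\sigma(x)$ satisfies $\xi^*\rho(x)\xi=\psi(x)$. The Schwarz inequality $\rho(x)^*\rho(x)\leq\rho(x^*x)$ gives
\[
|\rho(x)\xi-\xi x|^2\leq\psi(x^*x)-\psi(x)^*x-x^*\psi(x)+x^*x.
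\]
The right side tends to $0$ as $\psi$ tends to the identity. Making its norm at most $\nu^2$ for $x\in F\cup F^*$ yields \eqref{cen}. Finally, $\rho(x)$ is a scalar matrix, so it commutes with the entrywise action of $T$. Hence both $\xi^*T\xi x$ and $x\xi^*T\xi$ are within $\nu\|T\|$ of $\xi^*T\rho(x)\xi$.
\end{proof}

The quadratic estimate comes next. It is important that $\xi$ is chosen before $B$.

\begin{lemma}\label{step}
Let $X$ be a finite set of contractive columns over $A$, and let $0<\delta\leq1/60$. There is an isometric column $\xi$ over $A$ with the following property. For every C$^*$-algebra $B$ containing $1$ with $\dist(\xi,B)<\delta$, there is $k\in{\mathrm C}^*(A,B)$ such that, for all $x\in X$,
\begin{equation}\label{linear}
k=-k^*,\qquad\|k\|\leq2\delta,\qquad\dist(x+[k,x],B)\leq9\delta^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be the set of entries of the columns in $X$, and let $m$ bound their heights. Take $\xi$ and $\rho$ from Lemma \ref{central} with $\nu=\delta^2/(3m)$. If $\dist(\xi,B)<\delta$, then Proposition \ref{polar}(i) gives an isometric column $\eta=\xi+\zeta$ over $B$ with $\|\zeta\|\leq2\delta$. Put
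\[
k=\tfrac12(\zeta^*\xi-\xi^*\zeta),\qquad q=\tfrac12\zeta^*\zeta.
\]
Then $k=-k^*$ and $\|k\|\leq2\delta$. From $\eta^*\eta=\xi^*\xi$ we get $\zeta^*\xi+\xi^*\zeta=-2q$, so $\zeta^*\xi=k-q$ and $\xi^*\zeta=-k-q$.

The map $\phi(y)=\eta^*\rho(y)\eta$ takes $A$ into $B$, because $\rho(y)$ is a scalar matrix. For $y\in F$, substitute $\eta=\xi+\zeta$ and apply \eqref{cen} to the three terms containing $\xi$. This shows that $\phi(y)$ is within $3\nu$ of
\[
y+\zeta^*\xi y+y\xi^*\zeta+\zeta^*\rho(y)\zeta=y+[k,y]+R(y),
\]
where $R(y)=\zeta^*\rho(y)\zeta-qy-yq$. The map $R$ has completely bounded norm at most $2\|\zeta\|^2\leq8\delta^2$. So for $x\in X$, the column $(\phi(x_i))$ over $B$ is within $8\delta^2+3m\nu=9\delta^2$ of $x+[k,x]$.
\end{proof}

Whenever an operator $k$ and a contractive column $x$ satisfy \eqref{linear} with $\delta\leq1/60$, the unitary $e^k$ satisfies
\begin{equation}\label{exp}
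\|e^k-1\|\leq2\delta,\qquad\dist(e^kxe^{-k},B)\leq17\delta^2<\delta/3.
\end{equation}
Indeed, the second derivative of $t\mapsto e^{tk}xe^{-tk}$ has norm at most $4\|k\|^2$, so $\|e^kxe^{-k}-x-[k,x]\|\leq8\delta^2$ by Taylor's formula. We iterate this in two ways.

\begin{proposition}\label{local}
Suppose that $A\csub{\delta}B$ with $\delta\leq1/60$. Given a finite set $X$ of columns over $A$ and $\vp>0$, there is a unitary $v\in{\mathrm C}^*(A,B)$ with $\|v-1\|\leq3\delta$ and $\dist(vxv^*,B)<\vp$ for $x\in X$.
\end{proposition}

\begin{proof}
Put $\delta_n=3^{-n}\delta$. By scaling, it suffices to prove the following for each $n\geq0$: for \emph{every} finite set $X$ of contractive columns over $A$, there is a unitary $v\in{\mathrm C}^*(A,B)$ with
\[
\|v-1\|\leq3(\delta-\delta_n),\qquad\dist(vxv^*,B)<\delta_n,\quad x\in X.
\]
For $n=0$ take $v=1$. Assume the statement for $n$. Given $X$, let $\xi$ be the column provided by Lemma \ref{step} for $X$ and $\delta_n$. The inductive hypothesis for the set $\{\xi\}$ gives $v$ with $\dist(\xi,v^*Bv)<\delta_n$. Apply Lemma \ref{step} and \eqref{exp} to the algebra $v^*Bv$. We obtain a unitary $e^k\in{\mathrm C}^*(A,B)$ with $\|e^k-1\|\leq2\delta_n$ and $\dist(e^kxe^{-k},v^*Bv)<\delta_{n+1}$ for $x\in X$. As $3(\delta-\delta_n)+2\delta_n=3(\delta-\delta_{n+1})$, the unitary $ve^k$ proves the statement for $n+1$.
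\end{proof}

\begin{proposition}\label{weak}
Suppose that $A\csub{\delta}B$ with $\delta\leq1/60$. Then $wAw^*\subseteq B''$ for some unitary $w\in(A\cup B)''$ with $\|w-1\|\leq3\delta$.
\end{proposition}

\begin{proof}
Put $N=B''$, so that $A\csub{\delta}N$. For each finite set $X$ of contractive columns over $A$, Lemma \ref{step} gives $k_X\in(A\cup B)''$ satisfying \eqref{linear} with $N$ in place of $B$. Let $k$ be an ultraweak cluster point of the bounded net $(k_X)$. The columns of a given height within distance $9\delta^2$ of $N$ form an ultraweakly closed set, namely the sum of a closed subspace and a compact ball. So $k$ satisfies \eqref{linear}, again for $N$, for every contractive column $x$ over $A$. By \eqref{exp}, the unitary $w_0=e^k$ has $\|w_0-1\|\leq2\delta$ and $w_0Aw_0^*\csub{\delta/3}N$.

Repeating this gives unitaries $w_n\in(A\cup B)''$ with $\|w_n-1\|\leq2\cdot3^{-n}\delta$ and
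\[
w_n\cdots w_0Aw_0^*\cdots w_n^*\csub{3^{-n-1}\delta}N.
\]
Let $w$ be the norm limit of $w_n\cdots w_0$.
\end{proof}

\section{Intertwining and isomorphisms}\label{Iso}

The unitary in Proposition \ref{local} depends on the finite set. The next lemma compares two such unitaries $v$ and $w$. It finds a unitary $z\in B$ such that $zw$ acts almost as $v$ does, both by conjugation on given elements of $A$ and on given vectors. We state it in terms of $c=v^*zw$.

\begin{lemma}\label{glue}
Let $A$ and $B$ contain $1$, with $A$ nuclear. Given a finite set $F\subseteq A$ and $\vp>0$, there are a column $\xi$ over $A$ and $\nu>0$ with the following property. Suppose that $v$ and $w$ are unitaries with
\[
\|v-1\|,\ \|w-1\|\leq1/20,\qquad\dist(v\xi v^*,B),\ \dist(w\xi w^*,B)<\nu.
\]
Let $S$ be a finite subset of the unit ball of $H$, and assume that $S$ is empty or that $vw^*\in B''$. Then there is a unitary $c\in v^*Bw$ with $\|c-1\|\leq0.41$ and
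\[
\|[c,x]\|\leq\vp\quad(x\in F),\qquad\|(c-1)\alpha\|\leq\vp\quad(\alpha\in S).
\]
\end{lemma}

\begin{proof}
We may assume that $F$ consists of contractions and that $F=F^*$. Take $\mu$ from Proposition \ref{polar}(ii), put $\nu=\min(\mu/9,1/600)$, and take $\xi$ from Lemma \ref{central} for $F$ and $\nu$.

Given $v$, $w$ and $S$, choose $b\in B$ with $\|b-1\|\leq1/10$ such that $t=\xi^*(v^*bw)\xi$ satisfies
\[
\|(t-1)\alpha\|,\ \|(t^*-1)\alpha\|\leq\nu,\qquad\alpha\in S.
\]
If $S$ is empty, take $b=1$. Otherwise Kaplansky's density theorem, applied to $vw^*-1$, gives a net of elements $b\in B$ with $\|b-1\|\leq1/10$ converging $*$-strongly to $vw^*$, and along this net $t\to\xi^*\xi=1$ $*$-strongly. In both cases $\|t-1\|\leq\|v^*bw-1\|\leq1/5$, and $\|[t,x]\|\leq3\nu$ for $x\in F$ by \eqref{avg}.

Choose columns $\eta$ and $\eta'$ over $B$ within $\nu$ of $v\xi v^*$ and $w\xi w^*$ respectively, and put $s=v^*(\eta^*b\eta')w$. Since $t=v^*(v\xi v^*)^*b(w\xi w^*)w$, we have
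\[
\|s-t\|\leq\|b\|(2\nu+\nu^2)\leq3\nu.
\]
Hence $\|s-1\|\leq0.205$. Moreover, for $x\in F=F^*$ and $\alpha\in S$, the norms of $[s,x]$, $[s^*,x]$, $(s-1)\alpha$ and $(s^*-1)\alpha$ are at most $9\nu\leq\mu$. By Proposition \ref{polar}, the unitary $c=P(s)=v^*P(\eta^*b\eta')w$ has the required properties.
\end{proof}

\begin{theorem}\label{main}
Let $A$ and $B$ contain $1$, with $A$ separable and nuclear and $A\csub{\delta}B$ for some $\delta\leq1/60$. Let $X$ be a finite subset of the unit ball of $A$. There are unitaries $u_n\in{\mathrm C}^*(A,B)$ with the following properties.
\begin{itemize}
\item[\rm (i)] The norm limits $\theta(x)=\lim_nu_nxu_n^*$ define an injective $*$-homomorphism $\theta:A\to B$, and $\|\theta(x)-x\|\leq7\delta$ for $x\in X$.
\item[\rm (ii)] If $B\subset_{1/20}A$, then $\theta(A)=B$.
\item[\rm (iii)] If $H$ is separable and $A\subseteq B''$, then $u_n$ converges $*$-strongly to a unitary $u\in B''$, and $\theta(x)=uxu^*$ for $x\in A$.
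\end{itemize}
\end{theorem}

\begin{proof}
Put $\vp_n=2^{-n}\delta$, and fix a dense sequence $(a_j)$ in $A$. If the hypothesis of (ii) holds, use Proposition \ref{riesz}(ii) to fix a dense sequence $(b_j)$ in the unit ball of $B$. If that of (iii) holds, fix a dense sequence $(\alpha_j)$ in the unit ball of $H$.

We construct finite sets $F_1\subseteq F_2\subseteq\cdots$ in $A$ and unitaries $v_n,u_n\in{\mathrm C}^*(A,B)$. Once $F_n$ is chosen, $\xi_n$ and $\nu_n$ denote the output of Lemma \ref{glue} for $F_n$ and $\vp_n$. We require that the unitary $y_n=u_nv_n^*$ lies in $B$, and that
\begin{equation}\label{ind}
\begin{gathered}
\|v_n-1\|\leq3\delta,\qquad\dist(v_n\xi_nv_n^*,B)<\nu_n,\\
\dist(v_nxv_n^*,B)<\vp_n,\quad x\in F_n.
\end{gathered}
\end{equation}
To begin, let $F_1=X$, take $v_1$ from Proposition \ref{local}, and put $u_1=v_1$.

Suppose that stage $n$ is complete. Form $F_{n+1}$ by adding $a_n$ to $F_n$. In case (ii), also add, for each $j\leq n$, an element of $A$ within $1/20$ of $y_n^*b_jy_n$. Proposition \ref{local}, applied to $F_{n+1}\cup\{\xi_n,\xi_{n+1}\}$, gives a unitary $v_{n+1}$ which satisfies \eqref{ind} at stage $n+1$ and also has $\dist(v_{n+1}\xi_nv_{n+1}^*,B)<\nu_n$. In case (iii) we have $v_nv_{n+1}^*\in B''$, and we put $S_n=\{\alpha_j,u_n^*\alpha_j:j\leq n\}$. Otherwise let $S_n$ be empty. As $3\delta\leq1/20$, Lemma \ref{glue} gives a unitary $c_n\in v_n^*Bv_{n+1}$ with $\|c_n-1\|\leq0.41$ and
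\begin{equation}\label{cn}
\|[c_n,x]\|\leq\vp_n\quad(x\in F_n),\qquad\|(c_n-1)\alpha\|\leq\vp_n\quad(\alpha\in S_n).
\end{equation}
Put $u_{n+1}=u_nc_n$. Then $y_{n+1}=y_n(v_nc_nv_{n+1}^*)\in B$, which completes the construction.

(i) For $x\in F_n$ and $m\geq n$, \eqref{cn} gives $\|u_{m+1}xu_{m+1}^*-u_mxu_m^*\|\leq\vp_m$. As $\bigcup_nF_n$ is dense, the limit $\theta(x)$ exists for all $x\in A$. It defines an isometric $*$-homomorphism with
\begin{equation}\label{tail}
\|\theta(x)-u_nxu_n^*\|\leq2\vp_n,\qquad x\in F_n.
\end{equation}
Since $y_n\in B$, we have $\dist(u_nxu_n^*,B)=\dist(v_nxv_n^*,B)<\vp_n$ for $x\in F_n$, so $\theta(A)\subseteq B$. For $x\in X$, \eqref{tail} with $n=1$ gives $\|\theta(x)-x\|\leq\delta+2\|v_1-1\|\leq7\delta$.

(ii) Given $j\leq n$, take $x\in F_{n+1}$ within $1/20$ of $y_n^*b_jy_n$. Since $\|u_{n+1}-y_n\|=\|v_nc_n-1\|\leq0.46$, \eqref{tail} gives
\[
\|\theta(x)-b_j\|\leq2\vp_{n+1}+1/20+2\|u_{n+1}-y_n\|\leq\vp_n+0.97.
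\]
Letting $n\to\infty$, we find $\dist(b_j,\theta(A))\leq0.97$ for all $j$. So $\theta(A)=B$ by Proposition \ref{riesz}(i).

(iii) For $j\leq n$, \eqref{cn} gives
\begin{align*}
\|(u_{n+1}-u_n)\alpha_j\|&=\|(c_n-1)\alpha_j\|\leq\vp_n,\\
\|(u_{n+1}^*-u_n^*)\alpha_j\|&=\|(1-c_n)u_n^*\alpha_j\|\leq\vp_n.
\end{align*}
Thus the unitaries $u_n\in B''$ converge $*$-strongly. Their limit $u$ is a unitary in $B''$, and $uxu^*=\theta(x)$ for $x\in A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} and of the first part of Theorem \ref{C}]
Suppose that $A\subset_\gamma B$ with $\gamma\leq1/360$. By \eqref{unitise}, Theorem \ref{main} applies to $\wt A$ and $\wt B$ with $\delta=6\gamma$. The resulting map $\theta$ preserves the scalar coordinate of Notation \ref{units}. It therefore restricts to an embedding of $A$ in $B$, with $\|\theta(x)-x\|\leq42\gamma$ for $x\in X$.

If $d(A,B)<\gamma$, then also $\wt B\subset_{2\gamma}\wt A$, so $\theta(\wt A)=\wt B$ and hence $\theta(A)=B$. We may enlarge $X$ at the outset so that each $y\in Y$ is within $\gamma$ of some $x\in X$. Then
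\[
\|\theta^{-1}(y)-y\|\leq\|y-\theta(x)\|+\|x-y\|\leq44\gamma.\qedhere
\]
\end{proof}

\section{Unitary conjugacy}\label{Unitary}

It remains to meet the hypothesis $A\subseteq B''$ of Theorem \ref{main}(iii), and Proposition \ref{weak} does this.

\begin{proof}[Proof of Theorem \ref{B} and of the second part of Theorem \ref{C}]
Let $\gamma=1/2520$, and suppose that $H$ is separable and $A\subset_\gamma B$. By \eqref{unitise} and Proposition \ref{weak}, there is a unitary $w\in(\wt A\cup\wt B)''$ with $\|w-1\|\leq18\gamma$ such that $A_1=w\wt Aw^*$ is contained in $\wt B''$. Conjugation by $w$ or $w^*$ moves each contractive column by at most $36\gamma$, so $A_1\csub{42\gamma}\wt B$. Since $42\gamma=1/60$, Theorem \ref{main} gives a unitary $v\in\wt B''$ with $vA_1v^*\subseteq\wt B$. If $d(A,B)<\gamma$, then $\wt B\subset_{2\gamma}\wt A$, whence $\wt B\subset_{38\gamma}A_1$. As $38\gamma<1/20$, the same theorem then gives $vA_1v^*=\wt B$.

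By Notation \ref{units}, $vw=u\oplus\lambda$ for a unitary $u\in(A\cup B)''$ and a scalar $\lambda$. Restricting to the elements with zero scalar coordinate gives $uAu^*\subseteq B$, with equality when $d(A,B)<\gamma$.
\end{proof}

\end{document}
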